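\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\title{A sharp comparison theorem for the ends of Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dm}{\,d\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\maketitle

\begin{abstract}
We prove, without any assumption on curvature or entropy, that every end of a Ricci shrinker carries at least as much weighted volume as an end of the shrinking cylinder. Equality holds only on Einstein cylinders. This gives the optimal constant for the linear volume growth of an end, and a bound for the number of ends which involves neither the dimension nor the entropy. For instance, an $n$-dimensional shrinker with scalar curvature $S\leq n/2$ has at most five ends. We also show that there is at most one end if $S\leq n/2-\sqrt{n/2}$, and prove a splitting theorem under a pinching condition at the critical points of the potential. The estimate for the number of ends persists in singular and collapsed limits.
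\end{abstract}

\section{Introduction and main results}

A \emph{Ricci shrinker} consists of a complete connected Riemannian manifold $(M,g)$ of dimension $n\geq 2$ and a smooth function $f$ such that
\begin{equation}\label{shrinker}
\Ric+\nabla^2f=\tfrac12 g .
\end{equation}
Shrinkers appear as blow-up limits at Type I singularities of the Ricci flow \cite{EMT}, and their ends indicate into how many pieces the flow can break there. The basic examples with more than one end are the \emph{Einstein cylinders} $Y\times\R$, where $Y$ is closed and $\Ric_Y=\frac12g_Y$. Their scalar curvature is $S=\frac{n-1}{2}$.

The number $\#\E(M)$ of ends has been estimated by several methods. Munteanu--Wang showed that there is at most one end if $M$ is K\"ahler \cite{MW15} or if $S\leq\frac n3$ \cite{MW22}. Ou--Wu \cite{OW} proved that a noncompact shrinker with $S\geq\frac{n-1}2$ is a finite quotient of an Einstein cylinder, and He \cite{He} studied the ends under curvature conditions by means of weighted $L^2$ cohomology. If $S$ is bounded, there are finitely many ends \cite{FMZ}. Munteanu--Schulze--Wang \cite{MSW} bounded their number in terms of $n$, the entropy and an asymptotic integral of $S$, and Wu \cite{Wu} showed that the number of ends outside a ball grows at most polynomially with the radius.

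Our starting point is the article of Bertellotti--Buzano \cite{BB}. They bound $\#\E(M)$ in terms of $n$, the entropy and the size of the region containing the critical points of $f$, and study this number along converging sequences. Their bound comes from packing balls, and any such argument loses a factor that is exponential in $n$. We replace packing by a sharp comparison of each single end with the cylinder.

To state the results, normalise $f$ so that $d\m=(4\pi)^{-n/2}e^{-f}dv_g$ is a probability measure. The constant $\mu=f-S-|\nabla f|^2$ is then Perelman's entropy. We fix a minimum point $p$ of $f$ and use the height function
\[
u=f-\mu-\tfrac n2=S+|\nabla f|^2-\tfrac n2 .
\]
It is proper, has mean zero with respect to $\m$, and equals $S-\frac n2$ at its critical points. An unbounded connected component of $\{u>a\}$ will be called an \emph{end at level $a$}. On an Einstein cylinder we have $u=\frac{x^2}4-\frac12$, and each of the two ends at level $a\geq0$ has measure
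\begin{equation}\label{defG}
G(a)=\int_a^\infty\frac{e^{-t}\,dt}{\sqrt{2\pi e(1+2t)}},\qquad G(0)=0.15865\ldots
\end{equation}
Our main theorem says that no end of any shrinker, in any dimension, is lighter.

\begin{theorem}\label{thm.comparison}
Let $E$ be an end at level $a\geq0$ of a Ricci shrinker $M$. Then
\[
\m(E)\geq G(a).
\]
Equality holds if and only if $M$ is an Einstein cylinder.
\end{theorem}

Noncompact shrinkers have at least linear volume growth by \cite{MW12}, see also \cite{LW}. We obtain the best constant, for each end separately, and the corresponding rigidity.

\begin{theorem}\label{thm.volume}
Let $E$ be an end at level $a\geq0$ of an $n$-dimensional Ricci shrinker $M$. Then
\[
\liminf_{r\to\infty}\frac{\Vol(E\cap B(p,r))}{r}\geq A_\mu:=(4\pi e)^{\frac{n-1}2}e^{\mu}.
\]
Equality holds if and only if $M$ is an Einstein cylinder.
\end{theorem}

For the number of ends we set, for $a\geq0$,
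\[
\Lambda(n,a)=\min\Big\{\tfrac{16}{3}\sqrt{1+2a}\;e^{a},\ \ 3\sqrt n\,\big(1+\tfrac{2a}{n}\big)^{\frac{n-1}2}\Big\}.
\]
The first entry is independent of $n$, and neither entry involves $\mu$.

\begin{theorem}\label{thm.count}
The following hold on every $n$-dimensional Ricci shrinker $M$.
\begin{enumerate}
\item The set $\{u>-\sqrt{n/2}\}$ is connected.
\item The set $\{u>0\}$ has at most five components.
\item For every $a\geq0$ there are at most $\Lambda(n,a)$ ends at level $a$.
\end{enumerate}
Consequently, if $S_*$ is the supremum of $S$ over the critical points of $f$, then
\[
\#\E(M)\leq\begin{cases}
1&\text{if }S_*\leq\frac n2-\sqrt{n/2},\\
5&\text{if }S_*\leq\frac n2,\\
\Lambda(n,a)&\text{if }S_*\leq\frac n2+a .
\end{cases}
\]
\end{theorem}

The first threshold exceeds the value $\frac n3$ of \cite{MW22} for $n\geq19$, and the cylinder shows that its leading term $\frac n2$ is optimal. The condition $S\leq\frac n2$ means that $f$ is subharmonic, and it holds on all products of an Einstein shrinker with a Gaussian one. Point 3 gives, unconditionally, at most $C(n)r^{n-1}$ ends outside $B(p,r)$ for $r\geq1$.

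If $S$ does not vary too much on the critical set, the full conclusion of the Cheeger--Gromoll theorem on ends holds.

\begin{theorem}\label{thm.splitting}
Let $M$ be a Ricci shrinker with at least two ends, and suppose that
\[
S(q)-S(p)\leq e^{-2}\big(\tfrac n2-S(p)\big)
\]
at every critical point $q$ of $f$. Then $M=Y\times\R$ for a closed Ricci shrinker $Y$. In particular, a shrinker with at least two ends is an Einstein cylinder if $\Ric\leq\frac12g$ or if $S$ is constant.
\end{theorem}

Finally we consider limits. We write $M_i\to\X$ if the $n$-dimensional shrinkers $(M_i,p_i)$ converge to a proper metric space $(\X,p)$ in the pointed Gromov--Hausdorff sense and the functions $u_i$ converge to a function $u$ uniformly on bounded sets. This includes the singular Cheeger--Gromov convergence used in \cite{BB}, and it allows collapsing.

\begin{theorem}\label{thm.limit}
Let $M_i\to\X$ and $a\geq0$.
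\begin{enumerate}
\item $\X$ has at most $\Lambda(n,a)$ ends at level $a$.
\item If $\nabla f_i\neq0$ on $\{u_i>a\}$ for all $i$, then $\#\E(\X)=\#\E(M_i)$ for all large $i$.
\end{enumerate}
\end{theorem}

Point 1 also counts ends which only form in the limit. Point 2 removes all the hypotheses on the limit space from \cite[Theorem 1.3]{BB}.

These results do not decide whether a shrinker whose critical set is unbounded can have infinitely many ends, a question raised in \cite{Wu}. We also do not know whether five can be replaced by two in Theorem \ref{thm.count}.

The proof of Theorem \ref{thm.comparison} rests on a coincidence of constants. By \eqref{shrinker}, the measure $\m$ satisfies the isoperimetric inequality of the Gaussian line \cite{BL}. The function $u$ is an eigenfunction of the drift Laplacian with eigenvalue $1$, and so is $\frac{x^2}4-\frac12$ on that line. We rearrange $u$ on one end and compare the two by a Sturm argument. This technique is due to Chiti \cite{Chiti}; see \cite{Eh,BCF} for its Gaussian setting. Counting nodal domains through their volume goes back to Pleijel \cite{Pl}. On its own, the Sturm argument cannot detect a level $a>0$, because it is invariant under multiplication of $u$ by a constant. The additional observation is that the monotone quotient it produces is at least $1$ at the infinity of an end, since the entropy cancels when the non-collapsing estimate is written in terms of $\m$.

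Section \ref{sec.prelim} collects known facts, and Section \ref{sec.iso} proves the isoperimetric inequality in the form we need. Theorems \ref{thm.comparison} and \ref{thm.volume} are proved in Section \ref{sec.comparison}, Theorem \ref{thm.count} in Section \ref{sec.count} and Theorem \ref{thm.splitting} in Section \ref{sec.splitting}. Section \ref{sec.limits} treats limits and moduli spaces.

\section{Preliminaries on Ricci shrinkers and their ends}\label{sec.prelim}

Write $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. Every shrinker has $S\geq0$ \cite{Chen}, and the trace of \eqref{shrinker} is $S+\Delta f=\frac n2$. Hence
\begin{equation}\label{basic}
\Delta_fu=-u,\qquad|\nabla u|^2=u+\tfrac n2-S\leq u+\tfrac n2,\qquad d\m=(4\pi e)^{-\frac n2}e^{-\mu-u}dv_g .
\end{equation}
In particular $\varrho=2\sqrt{u+n/2}$ is $1$-Lipschitz. By \cite{CZ,HM},
\begin{equation}\label{growth}
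d(p,\cdot)-5n\leq\varrho\leq d(p,\cdot)+\sqrt{2n},\qquad\Vol(B(p,r))\leq C(n)r^n .
\end{equation}
Thus $u$ is proper and functions of polynomial growth are $\m$-integrable, which justifies integration by parts for them. For example,
\begin{equation}\label{moments}
\int_Mu\dm=0,\qquad\int_Mu^2\dm=\int_M|\nabla u|^2\dm=\frac n2-\int_MS\dm\leq\frac n2 .
\end{equation}
Let $\sigma$ denote the area measure on hypersurfaces, weighted with the density of $\m$. If $w=\pm u$, if $t$ is a regular value of $w$, and if $\Omega$ is a union of components of $\{w>t\}$, then $\partial\Omega$ is compact and the divergence theorem gives
\begin{equation}\label{flux}
\int_{\partial\Omega}|\nabla u|\,d\sigma=\int_\Omega w\dm .
\end{equation}

The number of ends at level $a$ is non-decreasing in $a$, and $\#\E(M)$ is its supremum. If $\{u>a\}$ contains no critical point, the flow of $\nabla u/|\nabla u|^2$ identifies each of its components with a product $\Sigma\times(a,\infty)$, with $\Sigma$ closed and connected; see \cite[Section 3]{BB}. In this case
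\begin{equation}\label{morse}
\#\E(M)=\#\pi_0(\{u>t\})\quad\text{for all }t\geq a,
\end{equation}
and all these components are unbounded. This applies whenever $S_*\leq\frac n2+a$.

We use the following two results.

\begin{prop}[Li--Wang \cite{LW}]\label{prop.LW}
If $S\leq A$ on a ball $B(y,s)$ of an $n$-dimensional Ricci shrinker, then $\Vol(B(y,s))\geq c(n)e^{\mu-As^2}s^n$ with $c(n)>0$.
\end{prop}

\begin{prop}[Cheng--Zhou \cite{ChZ}]\label{prop.ChZ}
On a Ricci shrinker, $-\Delta_f$ has discrete spectrum in $L^2(\m)$, and its first nonzero eigenvalue satisfies $\lambda_1\geq\frac12$. If $\lambda_1=\frac12$, then $M$ splits off a line: $M=Y\times\R$ and $f=f_Y+\frac{x^2}4$.
\end{prop}

Finally we fix notation for the model. Put
\[
\gamma(x)=(4\pi)^{-\frac12}e^{-x^2/4},\qquad Q(x)=\int_x^\infty\gamma,\qquad I=\gamma\circ Q^{-1}.
\]
The function $I$ is concave on $[0,1]$, increasing on $[0,\frac12]$, and $I(0)=0$. We have $Q(x)\leq\frac12e^{-x^2/4}$ for $x\geq0$, and $G(a)=Q(\sqrt{4a+2})$. For $a\geq0$,
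\begin{equation}\label{Gfacts}
G(a)\geq\frac{G(0)\,e^{-a}}{\sqrt{1+2a}},\qquad F_0(a):=aG(a)+\int_a^\infty G(t)\,dt=\sqrt{\frac{1+2a}{8\pi e}}\;e^{-a}.
\end{equation}
The inequality follows from \eqref{defG} and $1+2(a+s)\leq(1+2a)(1+2s)$ for $s\geq0$. The identity is checked by differentiation.

\section{An isoperimetric inequality with a gap}\label{sec.iso}

For $\kappa=1$ the next statement is the inequality of Bakry--Ledoux \cite{BL}. For rigidity we need an improvement which survives as the measure of the set tends to zero. We extract it from Gromov's proof by the Heintze--Karcher inequality, in the weighted form found in \cite{Mor05,Mil}.

\begin{prop}\label{prop.iso}
For every Ricci shrinker $M$ there is $\kappa\in[1,2]$, with $\kappa>1$ if $M$ does not split off a line, such that
\[
\sigma(\partial\Omega)\geq I_\kappa(\m(\Omega)),\qquad I_\kappa(v):=\kappa I(v/\kappa),
\]
for all open sets $\Omega$ with smooth compact boundary and $0<\m(\Omega)\leq\frac12$.
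\end{prop}

\begin{proof}
The function
\[
\omega(k)=\int_0^\infty2s\,\big(1-k(1-2Q(s))\big)_+\,ds,\qquad k\geq1,
\]
is continuous and non-increasing, with $\omega(1)=2$. If $\lambda_1=\frac12$, let $\kappa=1$. Otherwise choose $\kappa\in(1,2]$ with $\omega(\kappa)>1/\lambda_1$.

Let $v=\m(\Omega)$. We recall the standard facts on the isoperimetric problem for a finite measure with smooth positive density on a complete manifold; see \cite{Mor03} and \cite[Section 2]{Mil}. There is an open set $A$ of least weighted perimeter $P$ among the sets of measure $v$. Its boundary consists of a smooth hypersurface $\Sigma$ of constant weighted mean curvature, with $\sigma(\Sigma)=P$, and a closed singular set of dimension at most $n-8$. Any point of $\partial A$ nearest to a point outside $\partial A$ belongs to $\Sigma$.

Thus $M\setminus\partial A$ is covered by the geodesics $t\mapsto\exp_y(t\nu)$, where $y\in\Sigma$ and $\nu$ is the inner normal, followed in both directions for as long as they minimise the distance to $\partial A$. Let $J(y,t)$ be the density of the pull-back of $\m$ with respect to $d\sigma\,dt$. Then $J(y,0)=1$, and $\partial_t\log J(y,0)$ is a constant, which we call $-h/2$. Up to the first focal point, the Riccati equation gives
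\[
\partial_t^2\log J\leq-(\Ric+\nabla^2f)(\partial_t,\partial_t)=-\tfrac12 .
\]
Hence $J(y,t)\leq\gamma(t+h)/\gamma(h)$. Let $\xi$ be $h$ plus the signed distance to $\partial A$, taken positive in $A$. By the area formula,
\begin{equation}\label{law}
\xi_*\m\leq k\,\gamma(x)\,dx,\qquad k:=P/\gamma(h).
\end{equation}
In particular $k\geq1$.

Let $\bar\xi$ be the mean of $\xi$. By \eqref{law} we have $\m(\{|\xi-\bar\xi|\leq s\})\leq k(1-2Q(s))$, so the variance of $\xi$ is at least $\omega(k)$. It is at most $1/\lambda_1$ because $\xi$ is $1$-Lipschitz. Therefore $k\geq\kappa$.

Applying \eqref{law} to $A$ and to its complement gives $v\leq kQ(h)$ and $v\leq1-v\leq kQ(-h)$. So $v/k\leq Q(|h|)\leq\frac12$, and
\[
\sigma(\partial\Omega)\geq P=kI(Q(|h|))\geq kI(v/k)\geq\kappa I(v/\kappa),
\]
where the last step uses the concavity of $I$.
\end{proof}

\section{Proof of Theorems \ref{thm.comparison} and \ref{thm.volume}}\label{sec.comparison}

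Fix $\kappa$ as in Proposition \ref{prop.iso}. Let $w=u$ or $w=-u$, let $a\geq0$, and let $E$ be any component of $\{w>a\}$. By \eqref{moments} we have $E\neq M$, so $\inf_Ew=a$. For $t\geq a$ set
\[
E_t=E\cap\{w>t\},\qquad V(t)=\m(E_t).
\]
Almost everywhere on a level set of $w$ its first and second derivatives vanish. Since $\Delta_fw=-w$, the level sets $\{w=t\}$ with $t>0$ are therefore null sets, and $V$ is continuous. As $E$ is connected, $V$ decreases strictly on $[a,\sup_Ew)$. Let $w^*\colon(0,\m(E)]\to[a,\infty)$ be its inverse, and put
\[
U(v)=\int_0^vw^*,\qquad\text{so that}\qquad U(V(t))=\int_{E_t}w\dm .
\]
The corresponding model function on $(0,\kappa G(0)]$ is defined by
\[
U_0(\kappa Q(x))=\tfrac12\kappa x\gamma(x),\qquad x\geq\sqrt2 .
\]
Differentiating twice gives $U_0'(\kappa Q(x))=\frac{x^2}4-\frac12$ and
\begin{equation}\label{model}
U_0''=-U_0/I_\kappa^2,\qquad U_0'(\kappa G(t))=t .
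\end{equation}
Since $\kappa Q(x)\leq e^{-x^2/4}$, we also have
\begin{equation}\label{modelbound}
0\leq U_0'(v)\leq\log\tfrac1v,\qquad0<U_0(v)\leq v\big(1+\log\tfrac1v\big).
\end{equation}

\begin{lemma}\label{lem.sturm}
Suppose $\m(E)\leq\kappa G(0)$. Then $W=U'U_0-UU_0'$ is nonnegative and non-decreasing on $(0,\m(E)]$. In particular $q=U/U_0$ is non-decreasing. Moreover
\begin{equation}\label{qbound}
\m(E)\geq\kappa\,G\big(a/q(v)\big)\quad\text{for every }v\in(0,\m(E)].
\end{equation}
\end{lemma}

\begin{proof}
By properness and Sard's theorem, the regular values of $w$ in $(a,\sup_Ew)$ form an open set of full measure. At such a value, $V$ is smooth and $-V'(t)=\int_{\partial E_t}|\nabla u|^{-1}d\sigma$. Since $\kappa G(0)<\frac12$, Proposition \ref{prop.iso} applies to $E_t$. With the Cauchy--Schwarz inequality and \eqref{flux} it gives
\[
I_\kappa(V(t))^2\leq\sigma(\partial E_t)^2\leq-V'(t)\,U(V(t)).
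\]
We divide by the left hand side and integrate over the regular values between $w^*(v_2)$ and $w^*(v_1)$. This yields
\[
0\leq w^*(v_1)-w^*(v_2)\leq\int_{v_1}^{v_2}\frac{U}{I_\kappa^2}\qquad\text{for }0<v_1<v_2\leq\m(E).
\]
So $U'=w^*$ is locally Lipschitz and $U''\geq-U/I_\kappa^2$ almost everywhere. By \eqref{model}, $W'\geq0$ almost everywhere.

Next, $U(v)\leq\sqrt{nv/2}$ by \eqref{moments}. Together with \eqref{modelbound} this shows $W\geq-UU_0'\to0$ as $v\to0$. Hence $W\geq0$ and $q'=W/U_0^2\geq0$.

Finally, write $\m(E)=\kappa G(t)$ with $t\geq0$. At the point $\m(E)$ we have $U'=a$ and $U_0'=t$. So $W\geq0$ gives $a\geq q(\m(E))\,t\geq q(v)\,t$, which is \eqref{qbound}.
\end{proof}

We now estimate $q$ from below. We do this in a quantitative form, which applies to long bounded components as well as to ends.

\begin{prop}\label{prop.finger}
There is a function $\theta\colon[2,\infty)\to(0,1)$, depending only on $n$ and satisfying $\theta(b)\to1$ as $b\to\infty$, such that the following hold.
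\begin{enumerate}
\item Every component of $\{u>0\}$ or of $\{u<0\}$ has measure at least $\kappa G(0)$.
\item Suppose a component $E$ of $\{u>a\}$, where $a\geq0$, contains a point $y$ with $u(y)=b\geq2$. Then
\[
\m(E\cap\{u>t\})\geq\kappa\,G\big(t/\theta(b)\big)\qquad\text{for }a\leq t\leq b-1 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Point 1 follows from Lemma \ref{lem.sturm} with $a=0$.

For Point 2, we replace $E$ by the component of $\{u>t\}$ containing $y$, and so assume $t=a\leq b-1$. We may also assume $\m(E)\leq\kappa G(0)$. Let $s=(b+\frac n2)^{-1/2}$ and $B=B(y,s)$. Since $\sqrt{u+n/2}$ is $\frac12$-Lipschitz, we have $b-1<u<b+2$ on $B$. Thus $B\subseteq E$, and $Ss^2\leq(u+\frac n2)s^2\leq2$ on $B$.

We combine Proposition \ref{prop.LW} with the formula for $\m$ in \eqref{basic}. The factors $e^\mu$ and $e^{-\mu}$ cancel, and
\[
v_0:=\m(B)\geq c(n)\,(b+\tfrac n2)^{-\frac n2}e^{-b}.
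\]
As $v_0\leq V(b-1)$, we have $U(v_0)\geq(b-1)v_0$. By \eqref{modelbound}, for a suitable $C(n)>0$,
\begin{equation}\label{qtheta}
q(v_0)\geq\frac{b-1}{1+\log(1/v_0)}\geq\frac{b-1}{b+\frac n2\log(b+\frac n2)+C(n)}=:\theta(b).
\end{equation}
The claim now follows from \eqref{qbound}.
\end{proof}

If $E$ is an end at level $a\geq0$, then $u$ takes every value $b>a$ on $E$. Letting $b\to\infty$ we obtain
\begin{equation}\label{main}
\m(E_t)\geq\kappa\,G(t)\qquad\text{for all }t\geq a .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.volume}]
Let $t>a$ be a regular value. By \eqref{flux} and \eqref{main},
\[
\int_{\partial E_t}|\nabla u|\,d\sigma=tV(t)+\int_t^\infty V\geq\kappa F_0(t).
\]
Inserting \eqref{basic} and \eqref{Gfacts}, we find for the unweighted area
\[
\Area(\partial E_t)\geq\kappa A_\mu\sqrt{\frac{2t+1}{2t+n}} .
\]
The coarea formula for the $1$-Lipschitz function $\varrho$ and \eqref{growth} now give
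\[
\liminf_{r\to\infty}r^{-1}\Vol(E\cap B(p,r))\geq\kappa A_\mu\geq A_\mu .
\]

Suppose that the lower limit equals $A_\mu$. Then $\kappa=1$, so $M=Y\times\R$ with $f=f_Y+\frac{x^2}4$. The pair $(Y,f_Y)$ satisfies \eqref{shrinker}, is normalised, and has the same entropy $\mu$. Choose a compact set $K\subseteq Y$ and $R>0$ with $\{u\leq a\}\subseteq K\times[-R,R]$.

If $Y$ were noncompact, the complement of $K\times[-R,R]$ would be connected and hence contained in $E$. Moreover $Y$ would have infinite volume, by the inequality just proved or because $Y=\R$. The lower limit would then be infinite. So $Y$ is closed, and $E$ contains one of the two sets $Y\times\{\pm x>R\}$. By \eqref{basic} and \eqref{moments} on $Y$ and Jensen's inequality,
\begin{equation}\label{jensen}
\Vol(Y)=A_\mu\int_Ye^{u_Y}d\m_Y\geq A_\mu,
\end{equation}
with equality only if $u_Y\equiv0$. Since the lower limit is at least $\Vol(Y)$, the function $f_Y$ is constant and $Y$ is Einstein. Conversely, \eqref{jensen} shows that equality holds on every Einstein cylinder.
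\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.comparison}]
The inequality is contained in \eqref{main}, and equality holds on Einstein cylinders by the definition of $G$.

Suppose $\m(E)=G(a)$. Then $\kappa=1$ by \eqref{main}, and Lemma \ref{lem.sturm} applies. Letting $b\to\infty$ in \eqref{qtheta} gives $q(\m(E))\geq1$. Hence
\[
W(\m(E))=a\,\big(U_0(\m(E))-U(\m(E))\big)\leq0 .
\]
So $W\equiv0$, and $q$ is a constant $q_0\geq1$. This means that $V(t)=G(t/q_0)$ for $t\geq a$. By \eqref{basic},
\[
\Vol(E\cap\{u<t\})=(4\pi e)^{\frac n2}e^\mu\int_a^te^s\,(-V'(s))\,ds .
\]
If $q_0>1$, this grows exponentially in $t$, contradicting \eqref{growth}. So $q_0=1$, and the volume equals $A_\mu(\sqrt{4t+2}-\sqrt{4a+2})$. By \eqref{growth}, equality holds in Theorem \ref{thm.volume}, and $M$ is an Einstein cylinder.
\end{proof}

The quantitative estimate also gives a theorem of Myers type, in which only the mean of the scalar curvature is bounded from below.

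\begin{cor}
If $\int_MS\dm\geq\frac n2-\frac15$, then $M$ is compact, and its diameter is bounded by a constant depending only on $n$.
\end{cor}

\begin{proof}
Suppose $u$ takes the value $b\geq2$. By \eqref{moments} and Proposition \ref{prop.finger},
\[
\tfrac15\geq\int_Mu^2\dm\geq\int_0^{b-1}2t\,G(t/\theta(b))\,dt .
\]
As $b\to\infty$, the right hand side tends to
\[
\int_{\sqrt2}^\infty\big(\tfrac{x^2}4-\tfrac12\big)^2\gamma(x)\,dx=\tfrac12\big((2\pi e)^{-\frac12}+G(0)\big)=0.2003\ldots
\]
So $b$ is bounded in terms of $n$, and we conclude with \eqref{growth}.
\end{proof}

\section{Estimating the number of ends}\label{sec.count}

We start with an upper bound for the total weight above a given level.

\begin{lemma}\label{lem.total}
For $a\geq0$ we have $F(a):=\int_{\{u>a\}}u\dm\leq\sqrt{n/8}\,(1+\frac{2a}n)^{n/2}e^{-a}$.
\end{lemma}

\begin{proof}
By \eqref{moments}, $F(0)=\frac12\int_M|u|\dm\leq\sqrt{n/8}$. We may assume $F(a)>0$. At a regular value $t\in(0,a)$, \eqref{flux} and \eqref{basic} give
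\[
F(t)\leq(t+\tfrac n2)\int_{\{u=t\}}|\nabla u|^{-1}d\sigma=-\frac{t+n/2}{t}\,F'(t).
\]
Since $\log F$ is non-increasing, it follows that
\[
\log F(a)-\log F(0)\leq\int_0^a(\log F)'\,dt\leq-a+\tfrac n2\log\big(1+\tfrac{2a}n\big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop.count}
Given $n$ and $a\geq0$, there is $b=b(n,a)>a$ such that, on every $n$-dimensional Ricci shrinker, at most $\Lambda(n,a)$ components of $\{u>a\}$ meet $\{u\geq b\}$.
\end{prop}

\begin{proof}
Let $b\geq a+2$, and suppose there are $k\geq1$ such components. Each contains a point where $u=b$. The set $\{u<0\}$ is not empty by \eqref{moments}, so Proposition \ref{prop.finger} gives
\[
k\,G(a/\theta(b))\leq\m(\{u>0\})\leq1-G(0)
\]
and
\[
k\Big(a\,G(a/\theta(b))+\int_a^{b-1}G(t/\theta(b))\,dt\Big)\leq F(a)\leq\sqrt{n/8}\,\big(1+\tfrac{2a}n\big)^{\frac n2}e^{-a}.
\]
These are two upper bounds for $k$ in terms of $n$, $a$ and $b$. By \eqref{Gfacts}, as $b\to\infty$ they converge to
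\[
\frac{1-G(0)}{G(a)}<\tfrac{16}3\sqrt{1+2a}\;e^a\qquad\text{and}\qquad
\sqrt{\frac{\pi en}{1+2a}}\,\big(1+\tfrac{2a}n\big)^{\frac n2}<3\sqrt n\,\big(1+\tfrac{2a}n\big)^{\frac{n-1}2},
\]
where we used $G(0)>\frac3{19}$ and $\pi e<9$. Both inequalities are strict, so it suffices to take $b$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.count}]
Point 3 follows from Proposition \ref{prop.count}. Since $7G(0)>1$, Proposition \ref{prop.finger} shows that $\{u\neq0\}$ has at most six components. On at least one of them $u$ is negative, which proves Point 2.

For Point 1, let $\ell=\sqrt{n/2}$ and put
\[
\alpha=\ell-\tfrac12>0,\qquad\beta=\alpha^2-\alpha-\tfrac14,\qquad s=u+2\alpha+\tfrac12 .
\]
Then $u+\frac n2=s+\beta$ and $\{u>-\ell\}=\{s>\alpha\}$. The function $h(s)=s^{1/2}-\alpha s^{-1/2}$ is concave, vanishes at $s=\alpha$, and is positive for $s>\alpha$. By \eqref{basic}, on $\{s>\alpha\}$ we have
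\begin{align*}
\Delta_fh(s)+\tfrac12h(s)&\geq(s+\beta)h''+(2\alpha+\tfrac12-s)h'+\tfrac12h\\
&=s^{-\frac32}\Big[\alpha^2-\frac\alpha2-\beta\Big(\frac14+\frac{3\alpha}{4s}\Big)\Big].
\end{align*}
The bracket is an affine function of $\alpha/s\in[0,1]$. Its values at the two endpoints are $\frac34\alpha^2-\frac14\alpha+\frac1{16}$ and $\frac\alpha2+\frac14$, and both are positive.

Given a component of $\{u>-\ell\}$, let $w$ equal $h(s)$ on it and vanish elsewhere. Integration by parts gives $\int|\nabla w|^2\dm<\frac12\int w^2\dm$. If there were two components, a combination of the two corresponding functions would have mean zero and satisfy the same inequality. This contradicts $\lambda_1\geq\frac12$.

The bounds for $\#\E(M)$ now follow from \eqref{morse}.
\end{proof}

Because the estimate does not involve the entropy, it is unchanged on passing to a cover. So the fundamental group of each end is large in that of $M$.

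\begin{cor}
Suppose $S_*\leq\frac n2+a$ with $a\geq0$, and let $\iota_j\colon E_j\to M$ be the inclusions of the ends at level $a$. Then
\[
\sum_j\big[\pi_1(M):\iota_{j*}\pi_1(E_j)\big]\leq\Lambda(n,a).
\]
\end{cor}

\begin{proof}
The universal cover is a Ricci shrinker whose height function is the lift of $u$. The sum is its number of ends at level $a$.
\end{proof}

\section{Proof of Theorem \ref{thm.splitting}}\label{sec.splitting}

Set $\delta=-\min_Mu=\frac n2-S(p)$, so that $u+\delta\geq0$, and consider the quadratic form
\[
\B(w)=\int_M\Big((u+\delta)|\nabla w|^2-\tfrac12uw^2\Big)\dm .
\]
On an Einstein cylinder, $\B(x)=-\frac12$. In contrast, $\B$ is nonnegative on functions of mean zero as soon as the shrinker does not split. This is similar in spirit to the Pohozaev identity of Giga--Kohn \cite{GK} and to the second order rigidity of cylinders in \cite{CM}.

\begin{prop}\label{prop.poincare}
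If $M$ does not split off a line, then $\B(w)\geq0$ for all $w\in C_c^\infty(M)$ with $\int_Mw\dm=0$.
\end{prop}

\begin{proof}
All integrals are taken with respect to $\m$. Let $\eta_R=\eta(u/R)$ for $R\geq1$, where $\eta$ is smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By \eqref{basic}, uniformly in $R$,
\begin{equation}\label{cutoff}
|\Delta_f\eta_R|\leq C,\qquad|\Delta_f(u\eta_R)|\leq C(1+|u|).
\end{equation}

\begin{claim}\label{claim}
If $w$ is a finite linear combination of eigenfunctions of $\Delta_f$, then
\[
\int(1+|u|)\big(w^2+|\nabla w|^2\big)\leq C(n)\int\big(w^2+(\Delta_fw)^2\big).
\]
\end{claim}

\begin{proof}
For a compactly supported Lipschitz function $\zeta$, \eqref{basic} gives
\[
\int u\zeta^2=2\int\zeta\langle\nabla u,\nabla\zeta\rangle\leq\frac12\int(u+\tfrac n2)\zeta^2+2\int|\nabla\zeta|^2 .
\]
Thus $\int(u+\frac n2)\zeta^2\leq n\int\zeta^2+4\int|\nabla\zeta|^2$, and by density this holds for all $\zeta\in W^{1,2}(\m)$. Integrating Bochner's formula against $\eta_R$ and letting $R\to\infty$ shows that $\int|\nabla^2w|^2\leq\int(\Delta_fw)^2$. We may therefore take $\zeta=w$ and $\zeta=|\nabla w|$.
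\end{proof}

The eigenfunction expansion of a function in $C_c^\infty(M)$ converges in the graph norm of $\Delta_f$. By the claim, it therefore suffices to treat a finite combination $w$ of nonconstant eigenfunctions. Put $w_t=e^{t(\Delta_f+1/2)}w$. Since $\lambda_1>\frac12$ by Proposition \ref{prop.ChZ}, we have $\B(w_t)\to0$ as $t\to\infty$. By Bochner's formula and \eqref{shrinker},
\[
(\partial_t-\Delta_f)w_t^2=w_t^2-2|\nabla w_t|^2,\qquad(\partial_t-\Delta_f)|\nabla w_t|^2=-2|\nabla^2w_t|^2\leq0 .
\]
Integrate the first relation against $u\eta_R$ and the second against $(u+\delta)\eta_R\geq0$, and move $\Delta_f$ onto these functions. By \eqref{cutoff} and Claim \ref{claim} we may let $R\to\infty$. Using $\Delta_fu=-u$, we obtain
\[
\frac d{dt}\int uw_t^2=-2\int u|\nabla w_t|^2,\qquad\frac d{dt}\int(u+\delta)|\nabla w_t|^2\leq-\int u|\nabla w_t|^2 .
\]
So $\B(w_t)$ is non-increasing, and hence $\B(w)\geq0$.
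\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.splitting}]
As $M$ is noncompact, $\delta>0$. At a critical point $q$ we have $u(q)+\delta=S(q)-S(p)$. So the set $\{u+\delta>e^{-2}\delta\}$ contains no critical point, and by \eqref{morse} it has two distinct components $E_1$ and $E_2$. Define
\[
w_j=2+\log(1+u/\delta)\quad\text{on }E_j,\qquad w_j=0\quad\text{elsewhere}.
\]
This function is Lipschitz and positive on $E_j$, where it satisfies $(u+\delta)\nabla w_j=\nabla u$. Integrating by parts,
\[
\B(w_j)=\int_{E_j}\big(uw_j-\tfrac12uw_j^2\big)\dm=-\frac12\int_{E_j}w_j\,u\log(1+u/\delta)\dm<0 .
\]
After truncating and mollifying, we may assume that $0\leq w_j\in C_c^\infty(E_j)$ and still $\B(w_j)<0$. A nontrivial combination $w$ of $w_1$ and $w_2$ has mean zero, and $\B(w)<0$. By Proposition \ref{prop.poincare}, $M=Y\times\R$. Since $M$ has more than one end, $Y$ is closed.

If $\Ric\leq\frac12g$, then $f$ is convex. In this case, and also if $S$ is constant, every critical point of $f$ is a global minimum, so the hypothesis holds. Moreover, a maximum point of $f_Y$ gives a critical point of $f$. Hence $f_Y$ is constant and $Y$ is Einstein.
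\end{proof}

\section{Singular limits and applications to moduli spaces}\label{sec.limits}

If $M_i\to\X$, then $\X$ is a geodesic space, and the two-sided bound for $\varrho$ in \eqref{growth} holds on $\X$. In particular, $\#\E(\X)$ is again the supremum over $a$ of the number of ends at level $a$.

\begin{lemma}\label{lem.lift}
Suppose $\X$ has $k$ distinct ends at level $a$, and let $a<a'<b$. Then, for all large $i$, at least $k$ components of $\{u_i>a'\}$ meet $\{u_i\geq b\}$.
\end{lemma}

\begin{proof}
Choose points $y_1,\ldots,y_k$ in the given ends with $u(y_j)>b$, and points $y_j^i\in M_i$ converging to $y_j$. By \eqref{growth} there is $c>b$ such that, for large $i$, minimising geodesics from $p_i$ to the points $y_j^i$ lie in $A_i=\{u_i<c\}$. Put $B_i=\{u_i>a'\}$.

For large $i$, the points $y_j^i$ lie in different components of $A_i\cap B_i$. Otherwise, along a subsequence, two of them would be joined by paths in $A_i\cap B_i$. These paths lie in balls of uniformly bounded radius around $p_i$. They would therefore subconverge in the Hausdorff sense to a connected subset of $\{u\geq a'\}$ containing two of the points $y_j$, which is impossible.

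It remains to exclude that these components are joined further out. The group $\pi_1(M_i)$ is finite \cite{Wy}. So the Mayer--Vietoris sequence of $M_i=A_i\cup B_i$ with real coefficients shows that
\[
H_0(A_i\cap B_i)\to H_0(A_i)\oplus H_0(B_i)
\]
is injective. The points $y_j^i$ all lie in the same component of $A_i$. Hence they lie in different components of $B_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.limit}]
Suppose $\X$ has $k$ ends at level $a$. For $a'>a$, Lemma \ref{lem.lift} with $b=b(n,a')$ and Proposition \ref{prop.count} give $k\leq\Lambda(n,a')$. Letting $a'\to a$ proves Point 1.

For Point 2, the numbers $\#\E(M_i)$ are bounded by Theorem \ref{thm.count}. It is thus enough to prove $\#\E(\X)=N$ whenever $\#\E(M_i)=N$ along a subsequence. Lemma \ref{lem.lift}, applied at arbitrary levels above $a$, and \eqref{morse} give $\#\E(\X)\leq N$.

Conversely, by \eqref{growth} there is $s_0$ such that $u_i>a+1$ outside $B(p_i,s_0)$ for all $i$. For each of the $N$ ends of $M_i$ at level $a$, there is a ray $c_j^i$ from $p_i$ with $c_j^i([s_0,\infty))$ contained in that end. After passing to a subsequence, these converge to rays $c_1,\ldots,c_N$ in $\X$, and each point $c_j(s_0)$ lies in an end of $\X$ at level $a$.

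Suppose $c_j(s_0)$ and $c_l(s_0)$ lie in the same one. They are then joined by a path in $\{u\geq a+\varepsilon\}$ for some $\varepsilon>0$. Approximating this path by broken geodesics, we can join $c_j^i(s_0)$ to $c_l^i(s_0)$ in $\{u_i>a\}$ for large $i$. So $j=l$, and $\#\E(\X)\geq N$.
\end{proof}

Let $\mathfrak M_N[n,a]$ be the moduli space of pointed $n$-dimensional Ricci shrinkers with $S_*\leq\frac n2+a$ and exactly $N$ ends. No bound on the entropy or on the curvature tensor is imposed.

\begin{cor}
Let $a\geq0$. The space $\mathfrak M_N[n,a]$ is empty for $N>\Lambda(n,a)$. For every $N$, its closure in the pointed Gromov--Hausdorff topology is compact and consists of spaces with exactly $N$ ends.
\end{cor}

\begin{proof}
By \eqref{basic} and \eqref{growth}, $|\nabla f|$ is bounded on $B(p,r)$ in terms of $n$ and $r$. By the weighted volume comparison of \cite{WW} and the theorems of Gromov and Arzel\`a--Ascoli, every sequence of $n$-dimensional shrinkers therefore has a subsequence with $M_i\to\X$. Now apply Theorems \ref{thm.count} and \ref{thm.limit}.
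\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BL} D.~Bakry and M.~Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. 123 (1996).
\bibitem{BB} A.~Bertellotti and R.~Buzano, \emph{Ends of (singular) Ricci shrinkers}, arXiv:2407.04131.
\bibitem{BCF} M.~F.~Betta, F.~Chiacchio and A.~Ferone, \emph{Isoperimetric estimates for the first eigenfunction of a class of linear elliptic problems}, Z. Angew. Math. Phys. 58 (2007).
\bibitem{CZ} H.-D.~Cao and D.~Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010).
\bibitem{Chen} B.-L.~Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).
\bibitem{ChZ} X.~Cheng and D.~Zhou, \emph{Eigenvalues of the drifted Laplacian on complete metric measure spaces}, Commun. Contemp. Math. 19 (2017).
\bibitem{Chiti} G.~Chiti, \emph{A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators}, Z. Angew. Math. Phys. 33 (1982).
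\bibitem{CM} T.~H.~Colding and W.~P.~Minicozzi II, \emph{Singularities of Ricci flow and diffeomorphisms}, arXiv:2109.06240.
\bibitem{Eh} A.~Ehrhard, \emph{In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).
\bibitem{EMT} J.~Enders, R.~M\"uller and P.~M.~Topping, \emph{On Type-I singularities in Ricci flow}, Comm. Anal. Geom. 19 (2011).
\bibitem{FMZ} F.~Fang, J.~Man and Z.~Zhang, \emph{Complete gradient shrinking Ricci solitons have finite topological type}, C. R. Math. Acad. Sci. Paris 346 (2008).
\bibitem{GK} Y.~Giga and R.~V.~Kohn, \emph{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{HM} R.~Haslhofer and R.~M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011).
\bibitem{He} F.~He, \emph{Topology of gradient Ricci shrinkers via weighted $L^2$ cohomology}, arXiv:2605.04476.
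\bibitem{LW} Y.~Li and B.~Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations 59 (2020).
\bibitem{Mil} E.~Milman, \emph{Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition}, J. Eur. Math. Soc. 17 (2015).
\bibitem{Mor03} F.~Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem{Mor05} F.~Morgan, \emph{Manifolds with density}, Notices Amer. Math. Soc. 52 (2005).
\bibitem{MSW} O.~Munteanu, F.~Schulze and J.~Wang, \emph{Positive solutions to Schr\"odinger equations and geometric applications}, J. Reine Angew. Math. 774 (2021).
\bibitem{MW12} O.~Munteanu and J.~Wang, \emph{Analysis of weighted Laplacian and applications to Ricci solitons}, Comm. Anal. Geom. 20 (2012).
\bibitem{MW15} O.~Munteanu and J.~Wang, \emph{Topology of K\"ahler Ricci solitons}, J. Differential Geom. 100 (2015).
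\bibitem{MW22} O.~Munteanu and J.~Wang, \emph{Ends of gradient Ricci solitons}, J. Geom. Anal. 32 (2022).
\bibitem{OW} J.~Ou and G.~Wu, \emph{Scalar curvature bounds and rigidity of Ricci shrinkers}, arXiv:2611.07381.
\bibitem{Pl} \AA.~Pleijel, \emph{Remarks on Courant's nodal line theorem}, Comm. Pure Appl. Math. 9 (1956).
\bibitem{WW} G.~Wei and W.~Wylie, \emph{Comparison geometry for the Bakry--Emery Ricci tensor}, J. Differential Geom. 83 (2009).
\bibitem{Wu} J.-Y.~Wu, \emph{Counting ends on shrinkers}, arXiv:2112.06158.
\bibitem{Wy} W.~Wylie, \emph{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. 136 (2008).
\end{thebibliography}
}

\end{document}
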